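\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\interior}{int}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Locally Complete Covariate Adaptive Randomization: Bounded Imbalance With Neither Shift nor Selection Bias}
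\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariate adaptive randomization (CAR) achieves balance by making each assignment depend on the earlier ones.
This dependence can shift the allocation of additional covariates, and it allows recruiters to predict assignments.
Recent procedures remove the shift for i.i.d. covariates, but predictability has remained the price of bounded imbalance.
We show that this price can be avoided in multicenter trials in which each center sees only its own assignments.
For any allocation ratio, we construct a sequential procedure whose pooled covariate imbalance is $O_P(1)$, although the assignments at every center are exactly independent coin tosses given all covariates.
The shift is then exactly zero at every sample size, even for covariates that recruiters select in response to past assignments.
The procedure requires only stationary ergodic covariates with second moments and a condition on the centers, which we show to be sharp.
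For homogeneous centers with enrollment shares $p_j$, bounded mean squared imbalance is attainable if and only if $2\max_j\sqrt{p_j}<\sum_j\sqrt{p_j}$.
Thus two centers never suffice, while three do whenever none enrolls half of the units.
For well-conditioned bounded covariates, the mean squared imbalance is within a logarithmic factor in the dimension of the best attainable by any sequential procedure.
We also obtain finite-sample inference that is valid under arbitrary local selection, and efficient inference in its absence.
\end{abstract}
\textbf{Keywords:} Covariate Adaptive Randomization, Unequal Allocation Ratio, Shift Problem, Selection Bias, Multicenter Trial, Joint Mixability

\section{Introduction}

A randomized trial makes two demands on its allocation procedure.
The treatment groups should be similar in their prognostic covariates, and the people who enroll the units should be unable to anticipate the assignments.
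Complete randomization, that is, independent tossing of a coin with the targeted probability $\rho$, meets the second demand perfectly.
However, it leaves an imbalance vector $\Lambda_n=\sum_{t=1}^n(T_t-\rho)X_t$ of order $\sqrt n$, where $T_t$ and $X_t$ are the assignment and the covariate vector of the $t$th unit.
Covariate adaptive randomization (CAR) procedures, such as minimization and its generalizations, reduce this to $O_P(1)$ (\cite{taves,pocock,huhu,ma2024}).

The dependence that produces balance has side effects.
One is the shift problem found by Liu, Hu and Ma (\cite{liu2025}): under unequal allocation, the expectation of $\sum_{t\le n}(T_t-\rho)Y_t$ for an additional covariate $Y$ can grow linearly in $n$.
Fang and Ma (\cite{fangma}) traced the problem to the long-run allocation probability of units with a given covariate value, and constructed a procedure with bounded imbalance and no asymptotic shift.
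Zhang (\cite{zhang2026}) removed both the shift and variance inflation while allowing the imbalance to grow.
Tao and Zhang (\cite{taozhang}) did so with bounded imbalance for discrete covariates.
These results concern i.i.d. covariates, which cannot react to the assignments.
The earlier modification of minimization by Kuznetsova and Tymofyeyev (\cite{kuznetsova}) preserves the allocation ratio at every step for a fixed covariate sequence.

An older side effect is selection bias.
It is also a shift, namely the shift on a prognosis that the recruiter chooses in the light of past assignments.
The conflict between balance and predictability has shaped restricted randomization since Blackwell and Hodges (\cite{blackwell}) and Efron (\cite{efron}).
Zhang (\cite{zhangSB}) proved that the selection bias of Pocock and Simon's procedure does not vanish, and made it asymptotically negligible by giving up bounded imbalance.
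If one observer sees all assignments, exact unpredictability forces complete randomization.
In a multicenter trial, however, a recruiter ordinarily sees the assignments at one center only.
Empirical and simulation studies have measured how much predictability remains in this situation (\cite{brown,hills,krisam}).
To our knowledge, it was not known whether it can be removed altogether while the covariates stay balanced.

This article answers that question.
In Section \ref{sec_framework}, we call a procedure \emph{locally complete} if the assignments at each center are exactly i.i.d. Bernoulli$(\rho)$ given all covariates.
This is equivalent to a zero shift, at every sample size, for every covariate that may depend on the history of its own center.
We show that simply ignoring the centers does not achieve it: a procedure that does so and has bounded mean squared imbalance has a linear shift on some such covariate.

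In Section \ref{sec_threshold}, we identify the obstruction to balance.
It is described by a convex cone $\mathcal M$ of tuples of covariance matrices, one matrix for each center.
Outside the cone, every locally complete procedure has imbalance of order $\sqrt n$.
On its boundary, under a nondegeneracy condition, the mean squared imbalance reaches at least the order $\log n$.

In Section \ref{sec_procedure}, we prove our main result: throughout the interior of $\mathcal M$, there is a sequential, locally complete procedure with $\Lambda_n=O_P(1)$.
It works for every $\rho$ and for discrete, continuous or mixed covariates.
It needs neither independence of the covariates, nor exponential moments, nor knowledge of their distribution.
Together with the lower bounds, this determines when bounded imbalance and exact local unpredictability can coexist.
Section \ref{sec_inference} derives consequences for model-free inference.

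The construction combines several known ideas.
We generate each assignment by Skorokhod's embedding of a two-point law in Brownian motion (\cite{skorokhod}).
The Brownian paths are extracted from a hidden Gaussian vector.
Hidden Gaussian states also appear in online vector balancing (\cite{lss,adenali}), where the signs are dependent and the input may not react to them.
The Gaussian vectors of different centers cancel each other, as in the theory of joint mixability (\cite{wpy,wangwang}), and are stored in queues, as in stochastic matching models (\cite{mairesse}).
Coordinating the randomization lists of different centers has also been proposed as a way of reducing the imbalance in group sizes (\cite{yao}).

Section \ref{sec_discussion} discusses the limitations of the results, and the proofs are given in the appendices.

\subsection*{Notation}

We write $v=\rho(1-\rho)$ and $\xi_t=T_t-\rho$.
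The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_{L^p}$ is the $L^p$ norm of a random variable or vector.
For symmetric matrices, $\preceq$ is the positive semidefinite order, and $\eig_{\min}$ and $\eig_{\max}$ are the extreme eigenvalues.
The identity matrix is $\Id$, and $\ind(\cdot)$ is an indicator.
The symbols $c,c_0,c_1,\dots$ denote positive constants that do not depend on $n$.

\section{General Framework of Multicenter Randomization}
\label{sec_framework}

\subsection{Locally Complete Procedures}

There are $K$ centers.
The $t$th unit is enrolled at center $C_t\in\{1,\dots,K\}$, has covariate vector $X_t\in\mathbb R^d$, and receives the assignment $T_t\in\{0,1\}$.
The vector $X_t$ may be any feature map of the baseline covariates.

\begin{assumption}
\label{ass_ergodic}
The sequence $\{(C_t,X_t)\}$ is stationary and ergodic, $\E\|X_1\|^2<\infty$, and each matrix $\Sigma_j=\E[\ind(C_1=j)X_1X_1^T]$ is positive definite.
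\end{assumption}

Put $\bSigma=(\Sigma_1,\dots,\Sigma_K)$, $\Sigma=\sum_j\Sigma_j$ and $p_j=P(C_1=j)$.
We call the centers \emph{homogeneous} if $\Sigma_j=p_j\Sigma$ for all $j$.
If the $\Sigma_j$ are singular with a common range, as with the indicators used in minimization, we work within that range.

Let $\mathcal F_0$ be a $\sigma$-field containing the whole sequence $\{(C_t,X_t)\}$ and all other exogenous variables, such as the pool of eligible patients and any random numbers used by recruiters.
The random numbers of the procedure are independent of $\mathcal F_0$.
A procedure is \emph{sequential} if $T_n$ is a function of these random numbers and of $\{(C_t,X_t)\}_{t\le n}$.
The information of center $j$ after the $n$th unit is
\begin{equation*}
\mathcal L_{j,n}=\mathcal F_0\vee\sigma\big(T_t\ind(C_t=j):t\le n\big).
\end{equation*}
Thus a recruiter may know all covariates of all centers, past and future, but knows the assignments of only one center.

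\begin{definition}
A procedure is \emph{locally complete} if $P(T_n=1\mid\mathcal L_{j,n-1})=\rho$ on $\{C_n=j\}$ for all $j$ and $n$.
Equivalently, for each $j$, the assignments at center $j$ are i.i.d. Bernoulli$(\rho)$ given $\mathcal F_0$.
\end{definition}

The assignments at different centers may be dependent.
The next definition measures how much.

\begin{definition}
A procedure has \emph{dependence factor} $\lambda\in[1,K]$ if, for all $n$ and all nonnegative $\mathcal L_{j,n}$-measurable variables $f_j$,
\begin{equation}
\E\Big[\prod_{j=1}^Kf_j\Bigm|\mathcal F_0\Big]\le\prod_{j=1}^K\E[f_j^\lambda\mid\mathcal F_0]^{1/\lambda}.
\label{eq_holder}
\end{equation}
\end{definition}

Complete randomization has factor $1$, and every procedure has factor $K$ by H\"older's inequality.
Given $\mathcal F_0$, an $\mathcal L_{j,n}$-measurable variable $g_j$ takes finitely many values.
Taking $f_j=\exp(zg_j)$ in \eqref{eq_holder} and letting $z\to0$ therefore gives
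\begin{equation}
\var\Big(\sum_jg_j\Bigm|\mathcal F_0\Big)\le\lambda\sum_j\var(g_j\mid\mathcal F_0).
\label{eq_variance}
\end{equation}

\subsection{The Shift Problem under Local Selection}

An additional covariate $\{Y_t\}$ is \emph{locally predictable} if $Y_t\ind(C_t=j)$ is $\mathcal L_{j,t-1}$-measurable for all $j$ and $t$.
This includes every exogenous covariate, with arbitrary serial dependence or time trends.
It also includes the prognosis of a patient selected by a recruiter who guesses the next assignment, and carry-over effects within a center.
The \emph{shift} on $Y$ is $\E\sum_{t\le n}\xi_tY_t$.
By considering covariates that are nonzero at a single time, we see that a procedure is locally complete if and only if the shift is zero for all $n$ and all bounded locally predictable $Y$.

Central randomization that ignores the centers does not have this property.

\begin{theorem}
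\label{thm_blind}
Suppose Assumption \ref{ass_ergodic} holds, and the labels $\{C_t\}$ are i.i.d. and independent of $\{(X_t,T_t)\}$.
If $\sup_n\E\|\Lambda_n\|^2<\infty$, then there is a locally predictable $Y$, depending on a bounded number of preceding units, whose shift is at most $-cn$ for all large $n$.
\end{theorem}

The theorem applies, for example, to the oracle procedure of \cite{fangma}, whose imbalance has bounded exponential moments.
Removing the shift for i.i.d. covariates therefore does not remove it under selection.

\section{The Threshold for Covariate Balance}
\label{sec_threshold}

\subsection{The Mixability Cone}

Under a locally complete procedure, the imbalance of each center,
\begin{equation*}
S_{j,n}=\sum_{t\le n}\ind(C_t=j)\xi_tX_t,
\end{equation*}
is approximately $\mathcal N(0,nv\Sigma_j)$.
The pooled imbalance $\Lambda_n=\sum_jS_{j,n}$ can be small only if these vectors cancel.

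\begin{definition}
For $\lambda\in[1,K]$, let $\mathcal M_\lambda$ be the set of tuples $(\Psi_1,\dots,\Psi_K)$ for which there is a centered Gaussian vector $(G_1,\dots,G_K)$ such that, for all $a_1,\dots,a_K\in\mathbb R^d$,
\begin{equation}
\cov(G_j)=\Psi_j,\qquad\sum_jG_j=0,\qquad\var\Big(\sum_ja_j^TG_j\Big)\le\lambda\sum_ja_j^T\Psi_ja_j.
\label{eq_cone}
\end{equation}
We write $\mathcal M=\mathcal M_K$; in this case the last condition is automatic.
\end{definition}

Each $\mathcal M_\lambda$ is a closed convex cone, and membership is a semidefinite feasibility problem.
Interiors are taken in the space of $K$-tuples of symmetric matrices.

\begin{lemma}
\label{lem_cone}
For homogeneous centers, $\bSigma\in\interior\mathcal M_\lambda$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\lambda=K$ and
\begin{equation}
2\max_j\sqrt{p_j}<\sum_j\sqrt{p_j};\label{eq_polygon}
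\end{equation}
\item $\lambda=2$ and $\max_jp_j<1/2$;
\item $\lambda>K/(K-1)$, $K\ge3$ and $p_j=1/K$ for all $j$.
\end{enumerate}
Conversely, $\bSigma\in\mathcal M_\lambda$ implies $\lambda\ge1/(1-\max_jp_j)$.
\end{lemma}

The weak form of \eqref{eq_polygon} is the known condition for joint mixability of univariate normal laws (\cite{wpy}).
It allows one center to enroll most of the units.
For example, \eqref{eq_polygon} holds if one center enrolls $90\%$ and ten others enroll $1\%$ each.

\subsection{Lower Bounds on the Imbalance}

The next two theorems hold even for procedures that are not sequential.

\begin{theorem}
\label{thm_exterior}
Suppose Assumption \ref{ass_ergodic} holds and $\bSigma\notin\mathcal M_\lambda$.
Then every locally complete procedure with dependence factor $\lambda$ satisfies $\liminf_nP(\|\Lambda_n\|>c\sqrt n)>0$ for some $c>0$.
In particular, this holds for every locally complete procedure if $\bSigma\notin\mathcal M$.
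\end{theorem}

On the boundary of the cone, the limiting Gaussian vectors can cancel, but the random fluctuations of enrollment cannot be absorbed.

\begin{theorem}
\label{thm_boundary}
Suppose Assumption \ref{ass_ergodic} holds, $\{(C_t,X_t)\}$ is i.i.d., and one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item the centers are homogeneous and \eqref{eq_polygon} fails;
\item $\bSigma\notin\interior\mathcal M$, and for no $j$ does a nonzero quadratic form in $X_1$ vanish almost surely on $\{C_1=j\}$.
\end{enumerate}
Then every locally complete procedure satisfies $\max_{t\le n}\E\|\Lambda_t\|^2\ge c\log n$ for all large $n$.
\end{theorem}

\section{A Locally Complete Procedure with Bounded Imbalance}
\label{sec_procedure}

\subsection{Form of the Procedure}
\label{subsec_form}

We begin with the simplest case.

\begin{example}
Let $\rho=1/2$ and $X_t\equiv1$, and keep a secret queue of assignments for each center.
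A unit receives the first assignment in the queue of its center.
If that queue is empty, toss a coin, use the result, and append the opposite assignment to the queue of another center.
Each center then receives independent fair tosses, while the pooled imbalance is minus the sum of the centered assignments waiting in the queues.
\end{example}

Two difficulties arise in general.
A continuous covariate value never recurs, so a queued assignment cannot cancel an earlier one.
Moreover, when $\rho\ne1/2$, the negative of $T_t-\rho$ has the wrong distribution.
We overcome both by queuing Gaussian vectors, called \emph{tokens}, and converting them into assignments without error.

The parameter of the procedure is $\theta=(\Theta_1,\dots,\Theta_K,\kappa,L)$, where the $\Theta_j$ are positive definite matrices and $\kappa,L$ are positive integers.
We call $\theta$ \emph{$\lambda$-admissible} if
\begin{equation}
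\big(\kappa\Theta_j+\ind(j=i)A\big)_{j=1}^K\in\mathcal M_\lambda\quad\text{for every $i$ and every $0\preceq A\preceq\Theta_i$}.
\label{eq_admissible}
\end{equation}
If $(\Theta_j)_j\in\interior\mathcal M_\lambda$, then \eqref{eq_admissible} holds for all large $\kappa$, uniformly in a neighborhood of $(\Theta_j)_j$.

For each center $j$, the randomization server keeps a vector $Z_j\in\mathbb R^d$, a matrix $Q_j$ with $0\preceq Q_j\preceq L\Theta_j$, and a first-in first-out queue of $q_j$ tokens.
None of these is disclosed.
Initially $Z_j=0$, $Q_j=0$ and $q_j=0$.
The matrix $Q_j$ will be the conditional covariance of $Z_j$ given the past of center $j$.

\medskip
\noindent\textbf{Allocation.}
Suppose a unit with covariate $x\ne0$ arrives at center $i$.
Set $w=0$ and repeat the following \emph{round} until $w\in\{-\rho,1-\rho\}$.
\begin{enumerate}
\item If $Q_i$ is singular, refill center $i$ as described below.
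\item Put $h=1/(x^TQ_i^{-1}x)$ and $y=h\,x^TQ_i^{-1}Z_i$.
With a fresh standard Brownian bridge $\beta$ on $[0,1]$, put $B_r=ry/h+\sqrt h\,\beta_{r/h}$ for $0\le r\le h$.
\item Let $\sigma$ be the first $r$ with $w+B_r\in\{-\rho,1-\rho\}$, or $\sigma=h$ if there is none.
\item Replace $(w,Z_i,Q_i)$ by $(w+B_\sigma,\ Z_i-B_\sigma x,\ Q_i-\sigma xx^T)$.
\end{enumerate}
The assignment is $T=w+\rho$.
If $x=0$, obtain $w$ instead by running an independent Brownian motion until it leaves $(-\rho,1-\rho)$.

\medskip
\noindent\textbf{Refill of center $i$.}
\begin{enumerate}
\item Put $M=L\Theta_i-Q_i$ and
\begin{equation*}
s=\min\big\{\lfloor\eig_{\min}(\Theta_i^{-1/2}M\Theta_i^{-1/2})\rfloor,\,L-1\big\},\qquad u=L-\min\{s,q_i\}.
\end{equation*}
\item Create a \emph{batch} of new vectors.
Each center $j\ne i$ receives $\kappa u$ tokens.
Center $i$ receives $\kappa u+(s-q_i)^+$ tokens and one extra vector $(M-s\Theta_i)^{1/2}\zeta$ with $\zeta\sim\mathcal N(0,\Id)$.
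A token of center $j$ has the form $\Theta_j^{1/2}\gamma$ with $\gamma\sim\mathcal N(0,\Id)$.
The new vectors are independent within each center, and their total over all centers is zero.
\item Append the tokens to the queues.
Remove the first $s$ tokens from queue $i$, and add them and the extra vector to $Z_i$.
Set $Q_i=L\Theta_i$.
\end{enumerate}

Here is how the batch is drawn.
Let $g_j$ stack the new standard normal vectors of center $j$.
The sum of the new vectors of that center is $F_jg_j$ for a known matrix $F_j$, and
\begin{equation*}
\Psi_j:=F_jF_j^T=u\big(\kappa\Theta_j+\ind(j=i)A\big),\qquad A=\frac{M-\min\{s,q_i\}\Theta_i}{u}.
\end{equation*}
Since $s\Theta_i\preceq M\preceq L\Theta_i$, we have $0\preceq A\preceq\Theta_i$.
By \eqref{eq_admissible} we may draw $(G_j)_j$ as in \eqref{eq_cone}, using, say, the joint covariance of least Frobenius norm.
With independent standard normal vectors $g_j'$, set
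\begin{equation}
g_j=F_j^T\Psi_j^{-1}G_j+(\Id-F_j^T\Psi_j^{-1}F_j)g_j'.
\label{eq_batch}
\end{equation}
The matrix $F_j^T\Psi_j^{-1}F_j$ is an orthogonal projection.
Hence each $g_j$ is standard normal, $\sum_jF_jg_j=\sum_jG_j=0$, and the joint covariance of $(g_1,\dots,g_K)$ is at most $\lambda\Id$.

A refill does not change the total of all $Z_j$ and all queued tokens, whereas the $t$th unit decreases this total by $\xi_tX_t$.
Thus, after the $n$th unit,
\begin{equation}
\Lambda_n=-\sum_{j=1}^K\big(Z_j+\text{sum of the tokens in queue }j\big).
\label{eq_identity}
\end{equation}

\begin{theorem}
\label{thm_exact}
Let $\theta$ be $\lambda$-admissible.
For any sequence $\{(C_t,X_t)\}$, each unit is allocated after finitely many rounds almost surely.
The procedure is sequential and locally complete, and it has dependence factor $\lambda$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_exact} needs no distributional assumption, so a poor choice of an admissible parameter can affect only the balance.
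Its proof also applies unchanged when $X_t$ is merely locally predictable, that is, when recruiters select on the balanced covariates too.
\end{remark}

\subsection{Oracle Randomization Procedure}

By \eqref{eq_identity}, balance amounts to keeping the queues short.
Put
\begin{equation*}
\nu=1+\kappa K,\qquad\epsilon=\frac1{13\nu},\qquad b=\lfloor\epsilon L/4\rfloor,
\end{equation*}
and assume from now on that $b\ge1$.
Let $\tau_t$ be i.i.d. copies, independent of $\mathcal F_0$, of the exit time of standard Brownian motion from $(-\rho,1-\rho)$.
This time has mean $v$ and a finite exponential moment.
For the block of $b$ units ending at $t$, define
\begin{equation}
\begin{split}
H_{j,t}&=\sum_{k=t-b+1}^t\ind(C_k=j)\,\tau_k\,\Theta_j^{-1/2}X_kX_k^T\Theta_j^{-1/2},\\
e_{j,t}&=(b+\tr H_{j,t})\,\ind(\|H_{j,t}-b\Id\|>\epsilon b).
\end{split}
\label{eq_error}
\end{equation}

\begin{theorem}
\label{thm_balance}
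Suppose Assumption \ref{ass_ergodic} holds, $\theta$ is $\lambda$-admissible, and
\begin{equation}
\E e_{j,b}<2\epsilon b\quad\text{for all }j.\label{eq_stability}
\end{equation}
Then $\Lambda_n=O_P(1)$.
\end{theorem}

The \emph{oracle procedure} takes $\Theta_j=v\Sigma_j$ and any $\kappa$ satisfying \eqref{eq_admissible}.

\begin{theorem}
\label{thm_oracle}
Suppose Assumption \ref{ass_ergodic} holds and $\bSigma\in\interior\mathcal M_\lambda$.
The oracle procedure has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all large $L$, $\Lambda_n=O_P(1)$.
\item If $\{(C_t,X_t)\}$ is i.i.d. and $\E\|X_1\|^{4+\delta}<\infty$ for some $\delta>0$, then $\sup_n\E\|\Lambda_n\|^2<\infty$ for all large $L$.
\item If $\{(C_t,X_t)\}$ is i.i.d. and $X_1^T\Sigma_{C_1}^{-1}X_1\le R$ almost surely, then for $L=\lceil c_1R\log(2R)\rceil$,
\begin{equation*}
\sup_n\E[\Lambda_n\Lambda_n^T]\preceq c_2R\log(2R)\,\Sigma,
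\end{equation*}
where $c_1$ and $c_2$ depend only on $\rho$, $K$ and $\kappa$.
\end{enumerate}
In the cases of Lemma \ref{lem_cone}, $\kappa$ can be chosen to depend only on $\lambda$ and $(p_j)_j$.
\end{theorem}

\begin{remark}
Suppose that the centers are homogeneous with fixed shares satisfying \eqref{eq_polygon}, that $\Sigma=\Id$, and that $\|X_1\|^2\le cd$.
Part (iii) then gives $\E\|\Lambda_n\|^2=O(d^2\log(2d))$.
On the other hand, with $\rho_0=\min\{\rho,1-\rho\}$, every sequential procedure satisfies
\begin{equation*}
\E\|\Lambda_n\|^2-\E\|\Lambda_{n-1}\|^2\ge\rho_0^2d-2\E|\Lambda_{n-1}^TX_n|\ge\rho_0^2d-2\|\Lambda_{n-1}\|_{L^2},
\end{equation*}
so that $\sup_n\E\|\Lambda_n\|^2\ge\rho_0^4d^2/4$.
Exact local unpredictability thus costs at most a factor of order $\log(2d)$, even in comparison with deterministic minimization.
\end{remark}

\subsection{Feasible Randomization Procedure}

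The oracle parameter depends on the unknown covariate distribution.
As in \cite{fangma}, we remove this dependence by updating the parameter from the accumulated covariates.

For a given $\theta$, let $\bar e_{j,t}$ be the expectation of $e_{j,t}$ over the variables $\tau_k$ in \eqref{eq_error}.
It is a known function of the last $b$ labels and covariates.
Fix a list of all $\lambda$-admissible parameters with rational $\Theta_j$ and $b\ge1$, in which each parameter occurs infinitely often.
The \emph{feasible procedure} starts with the first entry.
After the $n$th unit, it tests whether the current parameter satisfies $n\ge b$ and
\begin{equation}
\max_j\frac1{n-b+1}\sum_{t=b}^n\bar e_{j,t}>\frac32\epsilon b.\label{eq_test}
\end{equation}
If so, it moves to the next entry and restarts from the initial state with fresh random numbers.

\subsection{Properties of the Feasible Randomization Procedure}

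\begin{theorem}
\label{thm_main}
Let $\rho\in(0,1)$, suppose Assumption \ref{ass_ergodic} holds, and suppose $\bSigma\in\interior\mathcal M_\lambda$.
Then the feasible procedure is sequential and locally complete, has dependence factor $\lambda$, and satisfies $\Lambda_n=O_P(1)$.
\end{theorem}

By Theorem \ref{thm_exterior}, the condition on $\bSigma$ cannot be weakened, except possibly on the boundary of $\mathcal M_\lambda$.
For the mean squared imbalance, Theorems \ref{thm_boundary}, \ref{thm_exact} and \ref{thm_oracle} and Lemma \ref{lem_cone} settle the boundary of $\mathcal M$ as well.

\begin{corollary}
Suppose Assumption \ref{ass_ergodic} holds, $\{(C_t,X_t)\}$ is i.i.d., and $\E\|X_1\|^{4+\delta}<\infty$ for some $\delta>0$.
For homogeneous centers, a sequential locally complete procedure with $\sup_n\E\|\Lambda_n\|^2<\infty$ exists if and only if
\begin{equation*}
2\max_j\sqrt{p_j}<\sum_j\sqrt{p_j}.
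\end{equation*}
For arbitrary centers, if no nonzero quadratic form vanishes almost surely on the covariates of a center, such a procedure exists if and only if $\bSigma\in\interior\mathcal M$.
\end{corollary}

\begin{remark}
A large number of centers is no obstacle.
If they are homogeneous and all $p_j<1/2$, repeatedly merge the two smallest until at most four groups remain.
Every group still has share below $1/2$, and the procedure for the groups is locally complete for the original centers.
It remains so if all centers in a group pool their information.
\end{remark}

\begin{remark}
In a single-center trial, we may draw artificial labels $C_t$ uniformly from $\{1,2,3\}$.
Theorem \ref{thm_main} then gives $\Lambda_n=O_P(1)$ and an exactly zero shift on every integrable exogenous covariate.
The i.i.d., sub-exponential and spread-out assumptions used for the asymptotic statement in \cite{fangma} are not needed.
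\end{remark}

\section{Inference under Locally Complete Randomization}
\label{sec_inference}

\begin{theorem}
\label{thm_additional}
Suppose the procedure is locally complete with dependence factor $\lambda$, and $X_t$ is square integrable.
Let $Y$ be locally predictable and square integrable.
Then, for all $n$, $a\in\mathbb R^d$ and $z\in\mathbb R$, we have $\E\sum_{t\le n}\xi_tY_t=0$ and
\begin{gather}
\Big\|\sum_{t\le n}\xi_tY_t\Big\|_{L^2}\le\Big(\lambda v\sum_{t\le n}\E(Y_t-a^TX_t)^2\Big)^{1/2}+\|a^T\Lambda_n\|_{L^2},\label{eq_residual}\\
\E\exp\Big(z\sum_{t\le n}\xi_tY_t-\frac{\lambda z^2}8\sum_{t\le n}Y_t^2\Big)\le1.\label{eq_exponential}
\end{gather}
\end{theorem}

When the mean squared imbalance is bounded, \eqref{eq_residual} shows that only the residual from the best linear approximation matters at first order.
For $K\ge3$ homogeneous centers of equal size, $\lambda$ can be arbitrarily close to $K/(K-1)$.
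By Lemma \ref{lem_cone} and Theorem \ref{thm_exterior}, no smaller dependence factor is possible.

Now let the potential outcomes $Y_t(0),Y_t(1)$ be locally predictable and square integrable, so that recruiters may select them by any local strategy.
Let $\hat\mu_t(0),\hat\mu_t(1)$ be square integrable, locally predictable predictions of them.
These may be zero, or they may be fitted to the earlier units of the same center.
Define
\begin{equation*}
\psi_t=\hat\mu_t(1)-\hat\mu_t(0)+\frac{T_t}{\rho}\{Y_t(1)-\hat\mu_t(1)\}-\frac{1-T_t}{1-\rho}\{Y_t(0)-\hat\mu_t(0)\}
\end{equation*}
and $\hat\Delta_n=n^{-1}\sum_{t\le n}\psi_t$.
The average effect among the enrolled units is $\Delta_n=n^{-1}\sum_{t\le n}\{Y_t(1)-Y_t(0)\}$, and
\begin{equation}
\hat\Delta_n-\Delta_n=\frac1n\sum_{t\le n}\xi_tW_t,\qquad W_t=\frac{Y_t(1)-\hat\mu_t(1)}{\rho}+\frac{Y_t(0)-\hat\mu_t(0)}{1-\rho}.
\label{eq_estimator}
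\end{equation}

\begin{corollary}
\label{cor_inference}
Suppose the procedure is sequential and locally complete with dependence factor $\lambda$.
\begin{enumerate}[label=(\roman*)]
\item Under any local selection strategy, $\E[\hat\Delta_n-\Delta_n]=0$.
If $|W_t|\le\bar w$ for all $t$, the interval $\hat\Delta_n\pm\bar w\sqrt{\lambda\log(2/\alpha)/(2n)}$ contains $\Delta_n$ with probability at least $1-\alpha$.
\item Suppose $\{(C_t,X_t,Y_t(0),Y_t(1))\}$ is i.i.d. and $\mathcal F_0$-measurable.
For $k=0,1$, put $\mu_t(k)=\E[Y_t(k)\mid C_t,X_t]$, and suppose $n^{-1}\sum_{t\le n}\E\{\hat\mu_t(k)-\mu_t(k)\}^2\to0$.
Then, with $\Delta=\E[Y_1(1)-Y_1(0)]$, we have $\sqrt n(\hat\Delta_n-\Delta)\xrightarrow{d}\mathcal N(0,V_*)$, where
\begin{equation*}
V_*=\var\{\mu_1(1)-\mu_1(0)\}+\frac{\E\{Y_1(1)-\mu_1(1)\}^2}{\rho}+\frac{\E\{Y_1(0)-\mu_1(0)\}^2}{1-\rho}.
\end{equation*}
The sample variance of $\psi_1,\dots,\psi_n$ converges to $V_*$ in probability.
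\end{enumerate}
\end{corollary}

The variance $V_*$ is the efficiency bound of Hahn (\cite{hahn}).
In part (ii), the data of each center have exactly the law of a completely randomized trial.
Consistency results for regression with i.i.d. data therefore apply to $\hat\mu_t$ directly.

\section{Discussion}
\label{sec_discussion}

We have shown that bounded covariate imbalance is compatible with exactly unpredictable assignments when knowledge of past assignments is divided among centers, and we have located the threshold at which this becomes possible.
Above the threshold, the shift and selection bias vanish together, at every sample size and for every allocation ratio.

The results have limits.
They require that centers, or the groups into which they are merged, do not exchange assignments, and that the server's state stays secret.
The imbalance within a center is necessarily that of complete randomization, so strong center effects should be adjusted for in the analysis.
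The balance theorems treat the labels and the balanced covariates as exogenous.
Our sufficient value of $L$ is very conservative, and the list in the feasible procedure is a theoretical device.
Practical tuning would require a numerical study, which we have not carried out.

Two theoretical questions remain.
For the unadjusted pooled sum $\sum_t\xi_tY_t$ we prove exact centering and the bounds \eqref{eq_residual} and \eqref{eq_exponential}, but not a central limit theorem such as those in \cite{fangma,taozhang}.
On the boundary of $\mathcal M$, which includes two homogeneous centers of equal size, we do not know whether the rate $\log n$ is attainable.

\appendix

\section{Proofs for the Framework and the Threshold}

\subsection{Proof of Theorem \ref{thm_blind}}

Let $c_0=\sup_n\E\|\Lambda_n\|^2$ and $c_1=\min\{\rho,1-\rho\}^2\E\|X_1\|^2$.
Fix an integer $m\ge16c_0/c_1$.
The covariate
\begin{equation*}
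Y_t=\sum_{l=1}^{\min\{m,t\}-1}(1-l/m)\,\ind(C_{t-l}=C_t)\,\xi_{t-l}X_{t-l}^TX_t
\end{equation*}
is locally predictable.
Put $a_t=\xi_tX_t$ for $1\le t\le n$ and $a_t=0$ otherwise.
Then
\begin{equation*}
\sum_{k\in\mathbb Z}\Big\|\sum_{t=k+1}^{k+m}a_t\Big\|^2=m\sum_t\|a_t\|^2+2m\sum_t\sum_{l=1}^{m-1}(1-l/m)a_{t-l}^Ta_t.
\end{equation*}
The left-hand side has expectation at most $4c_0(n+m)$, and $\E\|a_t\|^2\ge c_1$ for $1\le t\le n$.
By the independence of the labels, for $n\ge m$,
\begin{equation*}
\E\sum_{t\le n}\xi_tY_t\le\frac12\sum_jp_j^2\Big(\frac{4c_0(n+m)}m-c_1n\Big)\le-\frac{c_1n}4\sum_jp_j^2.
\end{equation*}

\subsection{Proof of Lemma \ref{lem_cone}}
\label{subsec_proof_cone}

Let $\mathcal M_\lambda^{(1)}$ denote the cone for $d=1$.
We first show that it contains every $p'$ near $p$.

In case (i), there are planar vectors $z_j$ with $\|z_j\|^2=p_j'$ and $\sum_jz_j=0$.
Take $G_j=z_j^T\gamma$ with $\gamma$ standard normal in the plane.

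In cases (ii) and (iii), we find symmetric weights $w_{ij}\ge0$ with $\sum_{i\ne j}w_{ij}=p_j'$.
We then set $G_j=\sum_{i\ne j}\sqrt{w_{ij}}\,\gamma_{ij}$, where the $\gamma_{ij}=-\gamma_{ji}$, $i<j$, are independent standard normal variables.
This gives $\sum_jG_j=0$ and
\begin{equation*}
\var\Big(\sum_ja_jG_j\Big)=\sum_{i<j}w_{ij}(a_i-a_j)^2\le2\sum_jp_j'a_j^2.
\end{equation*}
In case (ii), divide a circle into arcs of lengths $p_j'$, and let $w_{ij}$ be the length of the part of arc $i$ whose antipodes lie in arc $j$.
In case (iii), take
\begin{equation*}
w_{ij}=\frac{p_i'+p_j'}{K-2}-\frac{\sum_kp_k'}{(K-1)(K-2)}.
\end{equation*}
At $p'=p$ these weights equal $1/\{K(K-1)\}$, and the constant $2$ above improves to $K/(K-1)$.
Continuity gives the claim.

For general $d$, note that $(p_j'yy^T)_j\in\mathcal M_\lambda$ whenever $p'\in\mathcal M_\lambda^{(1)}$ and $y\in\mathbb R^d$.
Write $\Sigma=\sum_ky_ky_k^T$ with finitely many matrices $y_ky_k^T$ that span the symmetric matrices.
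The linear map $(p_{jk}')\mapsto(\sum_kp_{jk}'y_ky_k^T)_j$ is onto, hence open.
Therefore $\bSigma\in\interior\mathcal M_\lambda$.

We also verify the last sentence of Theorem \ref{thm_oracle}.
If $0\preceq A\preceq p_i\Sigma$, simultaneous diagonalization gives $\Sigma=\sum_ky_ky_k^T$ and $A=p_i\sum_k\alpha_ky_ky_k^T$ with $\alpha_k\in[0,1]$.
Thus any $\kappa$ that satisfies \eqref{eq_admissible} for $d=1$ does so for all $d$.

For the converse, take $a_i=(1-p_i)a$ and $a_j=-p_ia$ for $j\ne i$ in \eqref{eq_cone}.
Then $\sum_ja_j^TG_j=a^TG_i$, and we obtain $p_i\le\lambda p_i(1-p_i)$.

\subsection{Proof of Theorem \ref{thm_exterior}}

If the conclusion fails, then $\Lambda_n/\sqrt n\to0$ in probability along a subsequence.
By the ergodic theorem, $n^{-1}\sum_{t\le n}\ind(C_t=j)X_tX_t^T\to\Sigma_j$ and $\max_{t\le n}\|X_t\|^2/n\to0$ almost surely.
Lindeberg's theorem, applied given $\mathcal F_0$, yields $S_{j,n}/\sqrt{nv}\xrightarrow{d}\mathcal N(0,\Sigma_j)$ for each $j$.
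Along a further subsequence these vectors converge jointly to some $(U_j)_j$ with $\sum_jU_j=0$.
By \eqref{eq_variance} and Fatou's lemma, $\var(\sum_ja_j^TU_j)\le\lambda\sum_ja_j^T\Sigma_ja_j$.
A Gaussian vector with the same covariance as $(U_j)_j$ satisfies \eqref{eq_cone}.
Hence $\bSigma\in\mathcal M_\lambda$, a contradiction.

\subsection{Proof of Theorem \ref{thm_boundary}}

We first find symmetric matrices $A_j$ such that
\begin{equation}
\sum_jy_j^TA_jy_j\ge0\quad\text{whenever}\quad\sum_jy_j=0,\label{eq_dual}
\end{equation}
and such that $X_1^TA_{C_1}X_1$ has nonpositive mean and is not almost surely zero.
In case (i), suppose $\sqrt{p_1}\ge\sum_{j\ge2}\sqrt{p_j}$, and take $A_1=-\Id/\sqrt{p_1}$ and $A_j=\Id/\sqrt{p_j}$ for $j\ge2$.
Then \eqref{eq_dual} follows from the Cauchy--Schwarz inequality, and the mean is $(\sum_{j\ge2}\sqrt{p_j}-\sqrt{p_1})\tr\Sigma\le0$.
In case (ii), separation gives a nonzero tuple $(A_j)_j$ such that $\sum_j\tr(A_j\Psi_j)$ is nonnegative on $\mathcal M$ and nonpositive at $\bSigma$.
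Since $(y_jy_j^T)_j\in\mathcal M$ when $\sum_jy_j=0$, we obtain \eqref{eq_dual}.

For arbitrary $y_j$ with sum $\bar y$, apply \eqref{eq_dual} to $(y_1-\bar y,y_2,\dots,y_K)$.
This gives
\begin{equation}
\bar y^TA_1\Big(y_1-\sum_{j\ge2}y_j\Big)\le\sum_jy_j^TA_jy_j.\label{eq_dual2}
\end{equation}
For an interval $J$ of units, let $S_{j,J}$ and $\Lambda_J$ be the increments of $S_{j,n}$ and $\Lambda_n$ over $J$.
Put
\begin{equation*}
D_J=\sum_{t\in J}X_t^TA_{C_t}X_t,\qquad\eta_{j,J}=\frac{\ind(D_J<0)}{\sqrt{|J|}}A_1S_{j,J},\qquad\eta_J=\eta_{1,J}-\sum_{j\ge2}\eta_{j,J}.
\end{equation*}
Local completeness gives $\E[\sum_jS_{j,J}^TA_jS_{j,J}\mid\mathcal F_0]=vD_J$.
Hence, by \eqref{eq_dual2} and $\E D_J\le0$,
\begin{equation}
\E[\Lambda_J^T\eta_J]\le-\frac{v\,\E[D_J^-]}{\sqrt{|J|}}\le-\frac{v\,\E|D_J|}{2\sqrt{|J|}}\le-c_1.\label{eq_scale}
\end{equation}
The last step is immediate when the summands of $D_J$ have negative mean.
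When their mean is zero, it follows from the Marcinkiewicz--Zygmund inequality.

For $J\subset J'$, conditioning on $\mathcal F_0$ and using local completeness gives
\begin{equation*}
|\E[\eta_{j,J}^T\eta_{j,J'}]|\le c_2\sqrt{|J|/|J'|}.
\end{equation*}
Consequently, the sum of $\eta_J$ over any nested family of at most $m$ intervals with distinct dyadic lengths has $L^2$ norm at most $c_3\sqrt m$.

Let $m=\lfloor\log_2n\rfloor$, and sum \eqref{eq_scale} over $J=(t,t+2^k]$ with $0\le t<n$ and $0\le k<m$.
Write $\Lambda_J=\Lambda_{t+2^k}-\Lambda_t$ and collect the terms containing each $\Lambda_t$.
The intervals that start at a given point are nested, and so are those that end there.
The Cauchy--Schwarz inequality now gives
\begin{equation*}
c_1nm\le2c_3\sqrt m\,(2n+1)\max_{t\le2n}\|\Lambda_t\|_{L^2},
\end{equation*}
which proves the theorem.

\section{Proof of Local Completeness}

We use the following inequality of Chen, Dafnis and Paouris (\cite{cdp}, Theorem 1(i)).
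If $g_1,\dots,g_K$ are jointly Gaussian, each is standard normal, and their joint covariance is at most $\lambda\Id$, then
\begin{equation}
\E\prod_jf_j(g_j)\le\prod_j\E[f_j(g_j)^\lambda]^{1/\lambda}\quad\text{for all measurable }f_j\ge0.\label{eq_cdp}
\end{equation}

\subsection{The Input of a Center}

Let $\Theta_j^{1/2}\gamma_{j,k}$ be the $k$th token created for center $j$, and let $\zeta_{j,k}$ be the vector $\zeta$ of its $k$th refill.
Write $\omega_j=(\gamma_{j,k},\zeta_{j,k})_{k\ge1}$.
Entries that are never created are filled in with independent standard normal vectors.
Give each center its own independent supply of bridges, and of Brownian motions for units with $x=0$.
Let $\mathcal H_0$ be generated by $\mathcal F_0$ and all these supplies.

\begin{lemma}
\label{lem_input}
Given $\mathcal H_0$, the entries of each $\omega_j$ are i.i.d. standard normal.
Moreover, for all measurable $f_j\ge0$,
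\begin{equation*}
\E\Big[\prod_jf_j(\omega_j)\Bigm|\mathcal H_0\Big]\le\prod_j\E[f_j(\omega_j)^\lambda\mid\mathcal H_0]^{1/\lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal H_l$ be generated by $\mathcal H_0$ and the first $l$ batches, where a batch that never occurs is empty.
The positions that batch $l+1$ fills and its joint covariance are $\mathcal H_l$-measurable.
By \eqref{eq_batch}, given $\mathcal H_l$, its entries are jointly Gaussian, are independent standard normal within each center, and have joint covariance at most $\lambda\Id$.

Let $f_j\ge0$ be bounded and depend on finitely many entries of $\omega_j$.
Let $[f_j]_l$ be obtained by inserting the entries created in the first $l$ batches and integrating the others against the standard normal law.
Then $[f_j]_l$ is a bounded martingale with limit $\E[f_j(\omega_j)\mid\mathcal H_\infty]$.
Thus $\E[f_j(\omega_j)\mid\mathcal H_0]=[f_j]_0$, which is the first assertion.

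By \eqref{eq_cdp}, $\prod_j[f_j^\lambda]_l^{1/\lambda}$ is a bounded supermartingale.
By Jensen's inequality and the independence of the filled-in entries, its limit is at least $\prod_j[f_j]_\infty=\E[\prod_jf_j(\omega_j)\mid\mathcal H_\infty]$.
This proves the inequality for such $f_j$.
Since the law of each $\omega_j$ is known, it extends to all bounded $f_j$ by $L^1$ approximation, and then to all $f_j\ge0$ by monotone convergence.
\end{proof}

\subsection{The Assignments at a Center}

A refill of center $j$ adds to $Z_j$ the next $s$ tokens of $\omega_j$ and a linear function of the next $\zeta_{j,k}$.
Both $s$ and this linear function depend only on $Q_j$.
The queue lengths determine when the entries of $\omega_j$ are created, but not how they are used.
Hence the rounds of center $j$ are a function of $\omega_j$, its own supply of paths and its own covariates, and we may analyze them in isolation.

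Let $\mathcal G_k$ be generated by $\mathcal F_0$ and the stopped paths $(B_r)_{r\le\sigma}$ of the first $k$ rounds of center $j$.
A unit with $x=0$ counts as one round that leaves $Z_j$ and $Q_j$ unchanged.

\begin{lemma}
\label{lem_center}
After $k$ rounds, $Q_j$ is $\mathcal G_k$-measurable.
Given $\mathcal G_k$, we have $Z_j\sim\mathcal N(0,Q_j)$, and the unused entries of $\omega_j$ and the unused paths are independent of $Z_j$ and have their original joint law.
Given $\mathcal G_k$, the path $B$ of the next round is a standard Brownian motion.
\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being given by Lemma \ref{lem_input}.
A refill adds to $Z_j$ an independent centered Gaussian vector with covariance $s\Theta_j+(M-s\Theta_j)=M$.
It therefore preserves the assertion, with $Q_j=L\Theta_j$.

In step 2 of the round, $\var(y)=h$ and $\cov(Z_j,y)=hx$, conditionally on $\mathcal G_k$.
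Hence
\begin{equation*}
Z_j=yx+Z^\perp,\qquad y\sim\mathcal N(0,h),\qquad Z^\perp\sim\mathcal N(0,Q_j-hxx^T),
\end{equation*}
with $y$ and $Z^\perp$ independent.
It follows that $B$ is a standard Brownian motion on $[0,h]$, that $B_h=y$, and that $B$ is independent of $Z^\perp$.
By the strong Markov property, $B_h-B_\sigma$ is $\mathcal N(0,h-\sigma)$ given the stopped path.
The updated vector $Z^\perp+(B_h-B_\sigma)x$ is therefore $\mathcal N(0,Q_j-\sigma xx^T)$ given $\mathcal G_{k+1}$.
The round does not involve the remaining entries and paths.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exact}}

If a round does not end the unit, then $\sigma=h$ and the updated $Q_j$ is singular.
All rounds of a unit after the first therefore follow a refill, and have the same value $h=L/(x^T\Theta_j^{-1}x)$.
By Lemma \ref{lem_center}, the stopped paths of a unit concatenate to a standard Brownian motion run until it leaves $(-\rho,1-\rho)$, independently of $\mathcal F_0$ and the earlier rounds of the center.
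Thus finitely many rounds suffice.
The exit point is $1-\rho$ with probability $\rho$.
Writing $\tau_t$ for the total duration of the rounds of unit $t$, we have shown that
\begin{equation}
\begin{gathered}
\text{for each $j$, the pairs $(T_t,\tau_t)$ with $C_t=j$ are i.i.d. given $\mathcal F_0$,}\\
\text{with $T_t\sim\mathrm{Bernoulli}(\rho)$ and $\tau_t$ distributed as the exit time.}
\end{gathered}
\label{eq_iid}
\end{equation}
So the procedure is locally complete.
It is sequential by construction.

Finally, let $f_j\ge0$ be $\mathcal L_{j,n}$-measurable.
Given $\mathcal H_0$, it is a function of $\omega_j$, so Lemma \ref{lem_input} applies.
The variables $\E[f_j^\lambda\mid\mathcal H_0]$ depend on different supplies of paths and are independent given $\mathcal F_0$.
Taking expectations given $\mathcal F_0$ and applying Jensen's inequality to each factor proves \eqref{eq_holder}.

\section{Proofs for Covariate Balance}

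\subsection{A Pathwise Bound on the Queues}

In this appendix, $H_{j,t}$ and $e_{j,t}$ are defined by \eqref{eq_error} with the actual durations $\tau_t$.
By \eqref{eq_iid}, for each fixed $j$ this does not change the joint law of the summands in \eqref{eq_error}.
They form a stationary ergodic sequence, because an ergodic sequence paired with an independent i.i.d. sequence is ergodic.
On an enlarged probability space, extend this sequence stationarily to all integer times.
Put
\begin{equation*}
\Phi_{j,n}(m)=\frac1b\sum_{t=n-m+1}^{n+b-1}e_{j,t},\qquad D_{j,n}=\sup_{m\ge1}\big\{\Phi_{j,n}(m)-2\epsilon(m+b)\big\}^+.
\end{equation*}

\begin{lemma}
\label{lem_queue}
After the $n$th unit, $\max_jq_j\le\nu(\kappa+4)L+4\nu\max_jD_{j,n}$.
\end{lemma}

\begin{proof}
We may assume that at least one refill has occurred.
Let $i$ be a center whose queue is longest after unit $n$.
Call the last refill, of any center, just before which $q_i<L$ the \emph{reference refill}.
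Suppose it occurs during unit $n-m+1$.
Among the later refills up to the end of unit $n$, let $N_j$ be the number made by center $j$, let $s_j$ be the sum of their values of $s$, and let $U$ be the sum of the values of $u$ over all centers.

\medskip\noindent\textbf{Accounting for the Tokens}

A refill adds $\kappa u$ to every queue length and subtracts $L-u$ from that of the refilled center.
Just after the reference refill, $q_i\le(\kappa+1)L$.
At each later refill of center $i$ we have $q_i\ge L>s$, so that $L-u=s$.
Hence, after unit $n$,
\begin{equation*}
q_i\le(\kappa+1)L+\kappa U-s_i,\qquad Kq_i\ge\sum_jq_j\ge(\kappa K+1)U-L\sum_jN_j.
\end{equation*}
Combining these gives $U\le K(\kappa+1)L+L\sum_jN_j-Ks_i$, and therefore
\begin{equation}
q_i\le\nu(\kappa+1)L+\kappa L\sum_jN_j-\nu s_i.\label{eq_account}
\end{equation}

\medskip\noindent\textbf{Counting the Refills}

Fix a center $j$.
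The \emph{use} of one of its rounds is the matrix $\sigma\Theta_j^{-1/2}xx^T\Theta_j^{-1/2}$.
A \emph{cycle} consists of its rounds between two consecutive refills of that center.
The total use of a completed cycle is the matrix $\Theta_j^{-1/2}M\Theta_j^{-1/2}$ of the refill that ends it.
This matrix has norm exactly $L$, since $Q_j$ is then singular, and its smallest eigenvalue is at most $s+1$.
The total use of an unfinished cycle has norm at most $L$.

Partition the integers into blocks of $b$ consecutive units, in one of the $b$ possible ways.
The total use of the block ending at $t$ is $H_{j,t}$.
Call the block \emph{regular} if $\|H_{j,t}-b\Id\|\le\epsilon b$.
Let $k^+$ be the number of blocks meeting $(n-m,n]$, and let $\Phi$ be the sum of $e_{j,t}$ over them.
Let $k^-$ be the number of blocks contained in $(n-m+1,n]$.

If $N_j\ge1$, the $N_j$ refills enclose $N_j-1$ completed cycles.
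Each cycle consists of whole blocks and at most two partial blocks.
A whole regular block contributes at most $(1+\epsilon)b$ to its norm, and a partial regular block at most $2b$.
The contributions of irregular blocks to all these cycles are bounded by their traces, which total at most $\Phi$.
Hence
\begin{equation}
(L-4b)(N_j-1)\le(1+\epsilon)bk^++\Phi,\label{eq_upper}
\end{equation}
and this is trivial if $N_j=0$.

Of the $k^-$ contained blocks, at most $N_j$ include a refill of center $j$, and at most $\Phi/b$ are irregular.
Each of the others has use at least $(1-\epsilon)b\Id$ and lies in a single cycle.
That cycle is either ended by one of the $N_j$ refills or is unfinished after unit $n$.
Since $\eig_{\min}$ is superadditive,
\begin{equation}
s_j+N_j+L\ge(1-\epsilon)bk^--bN_j-\Phi.\label{eq_lower}
\end{equation}

Now average \eqref{eq_upper} and \eqref{eq_lower} over the $b$ partitions.
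The averages of $bk^+$, $bk^-$ and $\Phi$ are $m+b-1$, $(m-b)^+$ and $\Phi_{j,n}(m)$.
Put $m'=m+b$ and $\Phi^*=\max_j\Phi_{j,n}(m)$.
Since $4b\le\epsilon L$ and $\epsilon\le1/3$, the average of \eqref{eq_upper} gives
\begin{equation}
LN_j\le L+(1+3\epsilon)m'+2\Phi^*.\label{eq_N}
\end{equation}
In particular, $(b+1)N_j\le\epsilon LN_j/2\le\epsilon L/2+\epsilon m'+\Phi^*$.
The average of \eqref{eq_lower} then gives
\begin{equation}
s_j\ge(1-2\epsilon)m'-2\Phi^*-2L.\label{eq_s}
\end{equation}

Substituting \eqref{eq_N} and \eqref{eq_s} into \eqref{eq_account}, and using $\kappa K=\nu-1$, we obtain
\begin{equation*}
q_i\le\nu(\kappa+4)L+4\nu\Phi^*-(1-5\nu\epsilon)m'.
\end{equation*}
Since $1-5\nu\epsilon=8\nu\epsilon$, the last two terms equal $4\nu(\Phi^*-2\epsilon m')$, which is at most $4\nu\max_jD_{j,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_balance}}

The law of $D_{j,n}$ does not depend on $n$.
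By the ergodic theorem and \eqref{eq_stability}, $\Phi_{j,n}(m)/m\to\E e_{j,b}/b<2\epsilon$ almost surely as $m\to\infty$.
Thus $D_{j,n}$ is finite almost surely, and Lemma \ref{lem_queue} gives $q_j=O_P(1)$.

The number of rounds of center $j$ up to the end of unit $n$ is a stopping time for $(\mathcal G_k)$, so Lemma \ref{lem_center} applies at that time.
Hence $\E[Z_jZ_j^T]\preceq L\Theta_j$, and the unused tokens of $\omega_j$ are i.i.d. $\mathcal N(0,\Theta_j)$.
Let $\Xi_{j,l}$ be the sum of the first $l$ of them.
The sum of the tokens in queue $j$ is $\Xi_{j,q_j}$, and for all $k$ and $z$,
\begin{equation*}
P(\|\Xi_{j,q_j}\|>z)\le P(q_j>k)+P\Big(\max_{l\le k}\|\Xi_{j,l}\|>z\Big).
\end{equation*}
The last probability does not depend on $n$.
So every term in \eqref{eq_identity} is $O_P(1)$.

\subsection{Proof of Theorem \ref{thm_oracle}}

\textbf{Part (i)}

With $\Theta_j=v\Sigma_j$, each summand in \eqref{eq_error} has mean $\Id$.
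The ergodic theorem gives $H_{j,b}/b\to\Id$ in $L^1$ as $b\to\infty$.
By uniform integrability, $\E e_{j,b}/b\to0$, and Theorem \ref{thm_balance} applies.

\medskip\noindent\textbf{A Second Moment Bound}

Suppose that $\{(C_t,X_t)\}$ is i.i.d. and that, for some $r>2$ and all $j$,
\begin{equation}
\E e_{j,b}\le\epsilon b,\qquad\E(e_{j,b}/b)^r\le c_0.\label{eq_moments}
\end{equation}
We claim that
\begin{equation}
\sup_n\E[\Lambda_n\Lambda_n^T]\preceq cL\sum_j\Theta_j,\label{eq_second}
\end{equation}
where $c$ depends only on $r$, $c_0$, $K$ and $\kappa$.

Write $\Phi_{j,n}(m)$ as an average over the $b$ partitions.
This shows that $D_{j,n}/b$ is at most an average of $b$ variables, each distributed as $\sup_{l\ge0}(\Gamma_l-\epsilon l)$.
Here $\Gamma_l$ is a random walk whose steps are centered copies of $e_{j,b}/b$.
If this supremum exceeds $z\ge1$, then $\max_{l\le2^kz}\Gamma_l>\epsilon2^{k-1}z$ for some $k\ge0$.
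By the inequalities of Doob and Marcinkiewicz--Zygmund, the probability of this is at most $c\sum_k(2^kz)^{-r/2}$.
Fix $1<\alpha<p<r/2$.
Lemma \ref{lem_queue} and Minkowski's inequality then give $\|q_j/L\|_{L^p}\le c$.

For $a\ne0$, define
\begin{equation*}
\Upsilon=\sup_{l\ge0}\frac{(a^T\Xi_{j,l})^2}{L\,(a^T\Theta_ja)\,(1+l/L)^\alpha}.
\end{equation*}
Apply Doob's inequality on the ranges $l\le2^kL$ and sum over $k$.
Since $\alpha>1$, every moment of $\Upsilon$ is bounded by a constant that does not depend on $a$, $L$, $d$ or $n$.
H\"older's inequality yields
\begin{equation*}
\E(a^T\Xi_{j,q_j})^2\le L\,(a^T\Theta_ja)\,\E[\Upsilon(1+q_j/L)^\alpha]\le cL\,a^T\Theta_ja.
\end{equation*}
Together with $\E[Z_jZ_j^T]\preceq L\Theta_j$ and \eqref{eq_identity}, this proves \eqref{eq_second}.

\medskip\noindent\textbf{Parts (ii) and (iii)}

In part (ii), \eqref{eq_moments} holds with $r=2+\delta/2$ for all large $L$, by the proof of part (i).

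In part (iii), we have $R\ge\E[\ind(C_1=j)X_1^T\Sigma_j^{-1}X_1]=d$.
Each summand of $H_{j,b}$ has the form $H=\tau yy^T$, where $\|y\|^2\le R/v$, $\E[yy^T]=\Id/v$, and $\tau$ is independent of $y$.
Since $\tau$ has an exponential moment, for $|z|\le c_3/R$,
\begin{equation*}
\E e^{zH}\preceq\Id+z\Id+z^2\frac Rv\,\E[\tau^2e^{|z|\tau R/v}]\,\E[yy^T]\preceq e^{z+c_4z^2R}\,\Id,
\end{equation*}
where $c_3$ and $c_4$ depend only on $\rho$.
For independent symmetric random matrices $A_k$ and $z>0$, Theorem 3.6 of Tropp (\cite{tropp}) states that
\begin{equation*}
P\Big(\eig_{\max}\Big(\sum_kA_k\Big)\ge\ell\Big)\le e^{-z\ell}\tr\exp\Big(\sum_k\log\E e^{zA_k}\Big).
\end{equation*}
Apply this to the summands and to their negatives, with $z$ a small multiple of $\epsilon/R$.
We obtain
\begin{equation*}
P(\|H_{j,b}-b\Id\|>\epsilon b)\le2d\exp(-c_5\epsilon^2b/R).
\end{equation*}
Moreover, $\tr H_{j,b}\le(R/v)\sum_{t\le b}\tau_t\ind(C_t=j)$.
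By the Cauchy--Schwarz inequality,
\begin{equation*}
\E(e_{j,b}/b)^3\le c_6R^3\{2R\exp(-c_5\epsilon^2b/R)\}^{1/2}.
\end{equation*}
This is at most $\epsilon^3$ when $c_1$ is large enough.
So \eqref{eq_moments} holds with $r=3$ and $c_0=1$, and \eqref{eq_second} proves part (iii).
The assertion on $\kappa$ was proved in Subsection \ref{subsec_proof_cone}.

\subsection{Proof of Theorem \ref{thm_main}}

The restart times and the parameters depend only on past labels and covariates.
The procedure is therefore sequential, and its stages are independent given $\mathcal F_0$.
By Theorem \ref{thm_exact}, it is locally complete.
Applying \eqref{eq_holder} to one stage at a time, from the last to the first, shows that it has dependence factor $\lambda$.

Choose $\kappa$ such that \eqref{eq_admissible} holds in a neighborhood of $(v\Sigma_j)_j$.
In this neighborhood, choose rational $\Theta_j$ with $\|v\Theta_j^{-1/2}\Sigma_j\Theta_j^{-1/2}-\Id\|<\epsilon/2$.
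As in part (i) of Theorem \ref{thm_oracle}, $\E e_{j,b}/b\to0$ as $b\to\infty$.
The list thus contains a parameter $\theta^*$ with $\max_j\E e_{j,b}<3\epsilon b/2$.

Almost surely, the averages in \eqref{eq_test} converge to $\E e_{j,b}$ for all the countably many listed parameters.
Hence $\theta^*$ satisfies \eqref{eq_test} for only finitely many $n$.
Since $\theta^*$ occurs infinitely often in the list, there are only finitely many restarts.
The final parameter never satisfies \eqref{eq_test} again, so it satisfies \eqref{eq_stability}.

For each $k\ge0$ and each listed $\theta$ satisfying \eqref{eq_stability}, let $\Lambda_n^{k,\theta}$ be the imbalance of the procedure with parameter $\theta$ started after unit $k$.
It is $O_P(1)$ by Theorem \ref{thm_balance}.
On the event that the final stage starts after unit $k$ and uses $\theta$, we have $\Lambda_n=\Lambda_k+\Lambda_n^{k,\theta}$ for $n\ge k$.
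These countably many events have total probability one, so $\Lambda_n=O_P(1)$.

\section{Proofs for Inference}

\subsection{Proof of Theorem \ref{thm_additional}}

For each $j$, the sum $\sum_{t\le n}\ind(C_t=j)\xi_tY_t$ is a martingale for $(\mathcal L_{j,n})_n$.
It has mean zero and variance $v\sum_{t\le n}\E[\ind(C_t=j)Y_t^2]$.
Applying this to $Y_t-a^TX_t$ and using \eqref{eq_variance} and the triangle inequality gives \eqref{eq_residual}.

For \eqref{eq_exponential}, take
\begin{equation*}
f_j=\exp\Big(\sum_{t\le n}\ind(C_t=j)\big\{z\xi_tY_t-\lambda z^2Y_t^2/8\big\}\Big).
\end{equation*}
By Hoeffding's lemma, applied successively to the units of center $j$, we have $\E[f_j^\lambda\mid\mathcal F_0]\le1$.
The claim follows from \eqref{eq_holder}.

\subsection{Proof of Corollary \ref{cor_inference}}

The covariate $W_t$ in \eqref{eq_estimator} is locally predictable.
Part (i) follows from the zero mean in Theorem \ref{thm_additional}, from \eqref{eq_exponential}, and from Markov's inequality.

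For part (ii), let $\psi_t^*$ be $\psi_t$ with $\mu_t$ in place of $\hat\mu_t$.
The difference $\psi_t-\psi_t^*$ is $\xi_t$ times a locally predictable covariate whose average mean square tends to zero.
By the martingale variance formula above and \eqref{eq_variance}, both $n^{-1/2}\sum_{t\le n}(\psi_t-\psi_t^*)$ and $n^{-1}\sum_{t\le n}(\psi_t-\psi_t^*)^2$ tend to zero in probability.

Since the procedure is sequential, $\psi_t^*-\Delta$ is a martingale difference for the filtration generated by the random numbers of the procedure and the data of the first $t$ units.
By local completeness, for each $j$ the sequence $\ind(C_t=j)(\psi_t^*-\Delta)$ is i.i.d., with the same law as under complete randomization.
Summing over $j$, we obtain
\begin{equation*}
\frac1n\sum_{t\le n}(\psi_t^*-\Delta)^2\to V_*\quad\text{almost surely},\qquad\frac1n\E\max_{t\le n}(\psi_t^*-\Delta)^2\to0.
\end{equation*}
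The martingale central limit theorem (\cite{hall}, Theorem 3.2) gives the asymptotic normality.
The first of these limits also gives the consistency of the sample variance.

\end{document}
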